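\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\rP}{\mathrm P}
\newcommand{\rE}{\mathrm E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}

\title{Entrance and exit at infinity for stable jump diffusions\\ via the potential kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feller's tests decide when a one-dimensional diffusion can reach infinity and when it can start there. D\"oring and Kyprianou found such tests for $dZ_t=\sigma(Z_{t-})\,dX_t$, with $X$ an $\alpha$-stable process, using self-similar Markov processes, spatial inversion and time reversal. This note gives a short proof that needs none of these tools and no fluctuation identity. The potential kernel of $X$ solves the Poisson equation for $Z$. A Neumann series then shows that the resolvent of $Z$ preserves continuity at infinity, and the Hille--Yosida theorem provides the entrance law.

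The entrance classification is recovered as stated for $\alpha\neq1$, and for $\alpha=1$ when $\sigma$ is bounded away from zero. For $\alpha=1$ and general $\sigma$, a counterexample shows that the published test does not imply the Feller property, and the exact criterion is proved. The test for Feller explosion needs a similar correction.
\end{abstract}

\section{Introduction}

The boundary behaviour of a one-dimensional diffusion is governed by the integral tests of Feller \cite{F1,F2}, who obtained them by solving the resolvent equation and applying Hille--Yosida theory. For $dZ_t=\sigma(Z_t)\,dB_t$ on the real line, they say that $Z$ never explodes, and that it can be started from $+\infty$ exactly when $\int^\infty x\sigma(x)^{-2}dx<\infty$.

D\"oring and Kyprianou \cite{DK} replaced the Brownian motion by a stable process $X$ of index $\alpha\in(0,2)$:
\begin{equation}\label{sde}
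dZ_t=\sigma(Z_{t-})\,dX_t .
\end{equation}
They discovered that a solution can enter from a point $\pm\infty$, changing sign infinitely often as it does so, and they classified entrance and explosion in terms of $\sigma$. Their proof inverts space, starts a conditioned self-similar process from the origin, and uses Nagasawa's time reversal and a test for perpetual integrals. They left open whether Feller's route is available, because the resolvent equation is now non-local and has no explicit solution.

That route is available. The resolvent equation need only be solved at $\lambda=0$, where it is the Poisson equation of $X$, with kernel $|x|^{\alpha-1}$ or $\log|x|$. The integral test makes the resulting operator bounded on the functions that are continuous at infinity, and the rest is a Neumann series. The same kernel gives necessity, and the Cauchy process requires no separate construction.

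One entry of the entrance theorem \cite[Theorem 2.2]{DK} cannot be proved as stated, because it is false. When $\alpha=1$, very narrow dips of $\sigma$ towards zero can destroy the Feller property at infinity without affecting the test. Theorem~\ref{main} gives the exact condition for this entry and all other entries unchanged. Proposition~\ref{cauchy} shows what the original condition does imply.

\section{Main results}

Let $X$, with laws $\PP_x$, be the strictly stable process with exponent
\[
\Psi(z)=-\log\EE_0[e^{izX_1}]=|z|^\alpha e^{i\pi\alpha(1/2-\rho)\operatorname{sgn}z}.
\]
Here $\rho=1-\hat\rho=\PP_0(X_1>0)$, and $\rho=1/2$ if $\alpha=1$. The L\'evy density is proportional to $\sin(\pi\alpha\rho)|x|^{-1-\alpha}$ for $x>0$ and to $\sin(\pi\alpha\hat\rho)|x|^{-1-\alpha}$ for $x<0$. The process is recurrent if $\alpha\ge1$ and transient if $\alpha<1$. See \cite{B} for these and other textbook facts.

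As in \cite{DK}, \emph{$\sigma$ is continuous and strictly positive throughout}. Put
\[
w=\sigma^{-\alpha},\qquad A_t=\int_0^t w(X_s)\,ds,\qquad \tau=A^{-1}.
\]
By Zanzotto's theorem \cite{Z1,Z2}, the weak solution of \eqref{sde} from $x$ is unique in law up to its explosion time $T$, and is given under $\PP_x$ by
\[
Z_t=X_{\tau_t},\qquad t<T=A_\infty .
\]
This is the only fact about SDEs that is used. The process $Z$ is strong Markov \cite{V}; write $\rP_x$ for its law. The tests involve
\[
I^{\sigma,\alpha}(B)=\int_B\sigma(y)^{-\alpha}|y|^{\alpha-1}dy,\qquad
I^{\sigma,1}=\int_\R\sigma(y)^{-1}\log|y|\,dy .
\]

\subsection{Explosion}

For $\alpha<1$ let $J$ be $\R$, $\R_+$ or $\R_-$ according as $X$ has jumps of both signs, only positive jumps or only negative jumps. Following \cite{DK}, \emph{Feller explosion} means that $T$ is almost surely finite, its law is weakly continuous in $x\in\R$, and $T\to0$ in probability as $|x|\to\infty$. The last limit is taken in $J$, since the test of \cite{DK} involves $\sigma$ only there. Set
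\[
v(x)=\int_J\sigma(x+y)^{-\alpha}|y|^{\alpha-1}dy .
\]
This function is finite either everywhere or nowhere, and $v(0)=I^{\sigma,\alpha}(J)$.

\begin{theorem}\label{expl}
There is no explosion if $\alpha\ge1$. If $\alpha<1$, explosion can occur only at $\pm\infty$, $+\infty$ or $-\infty$, for $J=\R$, $\R_+$ or $\R_-$ respectively. Moreover:
\begin{enumerate}
\item[(a)] If $I^{\sigma,\alpha}(J)<\infty$, then $T$ is almost surely finite and its law is weakly continuous in $x$.
\item[(b)] Feller explosion holds if and only if $v(x)\to0$ as $|x|\to\infty$ in $J$.
\item[(c)] The condition in (b) implies $I^{\sigma,\alpha}(J)<\infty$. The converse holds if $\sigma$ is monotone near each infinite end of $J$, but not in general.
\end{enumerate}
\end{theorem}

In \cite[Theorem 2.1]{DK}, Feller explosion is stated to be equivalent to $I^{\sigma,\alpha}(J)<\infty$; part (c) corrects this. Finiteness of $T$ alone is characterised by Baguley, D\"oring and Kyprianou \cite{BDK}, whose criteria also show the effect of small exceptional sets.

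\subsection{Entrance from infinity}

For $\partial=+\infty$, $-\infty$ or $\pm\infty$, let $S=\R\cup\{\partial\}$ be respectively $(-\infty,\infty]$, $[-\infty,\infty)$ or the one-point compactification of $\R$.

\begin{defn}\label{def}
The point $\partial$ is an \emph{entrance point} if there is a Markov family $(\rP_x)_{x\in S}$ with c\`adl\`ag paths in $S$ and $\rP_x(Z_0=x)=1$ such that:
\begin{enumerate}
\item[(i)] for $x\in\R$, $\rP_x$ is the law of the solution (killed if it explodes), and $\partial$ is not reached;
\item[(ii)] $x\mapsto\rP_x$ is weakly continuous for the Skorokhod topology, and the semigroup preserves $C_b(S)$;
\item[(iii)] $\rP_\partial(Z_t\in\R)>0$ for some $t>0$;
\item[(iv)] if $\partial=\pm\infty$, then $\liminf_{t\downarrow0}Z_t=-\infty$ and $\limsup_{t\downarrow0}Z_t=+\infty$, $\rP_\partial$-almost surely.
\end{enumerate}
\end{defn}

This is \cite[Definition 2.2]{DK}, together with the requirements (iii) and (iv) from the introduction of that paper. Continuous entrance, and pointwise continuity of the semigroup at $t=0$, follow from right-continuity of paths. For $\alpha=1$ consider also the Kato-type condition
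\begin{equation}\label{K}\tag{K}
\kappa(x):=\int_{x-1}^{x+1}\sigma(y)^{-1}\log\frac1{|y-x|}\,dy\longrightarrow0\qquad\text{as }|x|\to\infty .
\end{equation}

\begin{theorem}\label{main}
The entrance points at infinity are exactly those in the following table.
\begin{center}\upshape\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$\alpha$&Jumps&$+\infty$&$-\infty$&$\pm\infty$\\ \hline\hline
$<1$&any&never&never&never\\ \hline
$=1$&both signs&never&never&iff $I^{\sigma,1}<\infty$ and \eqref{K}\\ \hline
&negative&never&iff $I^{\sigma,\alpha}(\R_-)<\infty$&never\\
$>1$&positive&iff $I^{\sigma,\alpha}(\R_+)<\infty$&never&never\\
&both signs&never&never&iff $I^{\sigma,\alpha}(\R)<\infty$\\ \hline
\end{tabular}
\end{center}
At an entrance point, $\rP_\partial(Z_t\in\R\text{ for all }t>0)=1$.
\end{theorem}

Condition \eqref{K} is the only difference from the table in \cite{DK}.

\begin{prop}\label{cauchy}
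Let $\alpha=1$.
\begin{enumerate}
\item[(a)] If $\inf\sigma>0$, then $I^{\sigma,1}<\infty$ implies \eqref{K}.
\item[(b)] There is a $\sigma$ with $I^{\sigma,1}<\infty$ for which $\pm\infty$ is not an entrance point, even if (iv) is dropped.
\item[(c)] Whenever $I^{\sigma,1}<\infty$, there is a strong Markov family with all the properties in Definition~\ref{def}, except possibly the continuity in (ii) at the single point $\pm\infty$.
\end{enumerate}
\end{prop}

The one-sided entries have other proofs, in greater generality, by Foucart, Li and Zhou \cite{FLZ1,FLZ2}; see also Li \cite{Li}. Baguley, D\"oring and Shi \cite{BDS} characterise entrance from $+\infty$ for general time-changed L\'evy processes. For symmetric $X$ with $\alpha>1$, Wang \cite{W} shows that $I^{\sigma,\alpha}(\R)<\infty$ is equivalent to strong ergodicity. I know of no proof of the entries for $\pm\infty$ other than that of \cite{DK}.

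\subsection{Proof strategy}

\emph{Necessity.} If $\partial$ is an entrance point, some interval is hit in uniformly bounded mean time, by Khas'minskii's iteration \cite{Kh}. The potential kernel bounds this mean from below by the integral in the test. Mean hitting times are used in the same way in \cite{FLZ2,W}, with explicit Green functions. The excluded cases rest, as in \cite{DK}, on transience and on the divergence of overshoots.

\emph{Sufficiency.} For $\pm\infty$, the resolvent is recovered from the potential operator in \eqref{res}. This is the device behind Hunt's theorem on potential kernels \cite{H}, applied to the recurrent potential operator of Port \cite{P} and Sato \cite{S}. For $+\infty$, independent descents are placed end to end, as is customary for birth and death processes (compare \cite{BMR}).

Replacing $X$ by $-X$ and $\sigma$ by $\sigma(-\,\cdot)$ exchanges $+\infty$ and $-\infty$, so only $+\infty$ and $\pm\infty$ need be treated.

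\section{Stable processes and their potential kernel}

Write $\|\cdot\|$ for the supremum norm, $C_0=C_0(\R)$, and $C_c$ for the continuous functions of compact support. Let $Q_t$ be the semigroup of $X$ and $p_t$ the density of $X_t$ under $\PP_0$. By Fourier inversion and scaling, $\|p_t\|\le Ct^{-1/\alpha}$ and $\|p_t'\|\le Ct^{-2/\alpha}$. The entrance times of $X$ and $Z$ into a set $K$ are $\tau^K$ and $T^K=A_{\tau^K}$.

In this section $\alpha\in[1,2)$, so that $A_\infty=\infty$ by recurrence. Define
\[
a(x)=\tfrac1\pi\log|x|\quad(\alpha=1),\qquad a(x)=c_\pm|x|^{\alpha-1}\ \text{ for }\pm x\ge0\quad(\alpha>1),
\]
where $c_+=-\Gamma(1-\alpha)\sin(\pi\alpha\rho)/\pi$ and $c_-=-\Gamma(1-\alpha)\sin(\pi\alpha\hat\rho)/\pi$. Thus $c_\pm\ge0$, and $c_\pm>0$ exactly when $X$ has jumps of that sign. Let
\[
\ell(y)=1+\log(1+|y|)\quad(\alpha=1),\qquad \ell(y)=(1+|y|)^{\alpha-1}\quad(\alpha>1).
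\]
Each integral test in Theorem~\ref{main} says that $\ell w$ is integrable on the relevant line or half-line. Let $\cN$ be the space of bounded Borel functions with compact support and zero integral, and put
\[
Uf(x)=-\int a(y-x)f(y)\,dy .
\]

\begin{lemma}\label{pot}
(a) If $f\in\cN$, then $Uf\in C_0$ and $Uf(X_t)+\int_0^tf(X_s)\,ds$ is a martingale.

(b) The space $\{Uf:f\in\cN\cap C_c\}$ is dense in $C_0$.
\end{lemma}

\begin{proof}
(a) Since $Q_tf(x)=\int(p_t(y-x)-p_t(-x))f(y)\,dy$, we have $\|Q_tf\|\le C(1\wedge t^{-2/\alpha})$. As $\alpha<2$, the integral $\int_0^\infty Q_tf\,dt$ converges uniformly and belongs to $C_0$. To identify it, note that for $\alpha>1$
\[
\int_0^\infty(p_t(0)-p_t(x))\,dt=\frac1{2\pi}\int_\R\frac{1-e^{-izx}}{\Psi(z)}\,dz=a(x),
\]
by the formula $\int_0^\infty(1-e^{-sz})z^{-\alpha}dz=-\Gamma(1-\alpha)s^{\alpha-1}$ with $s=\pm ix$. For $\alpha=1$, the density $p_t(x)=t/(\pi(t^2+x^2))$ gives $\int_0^\infty(p_t(1)-p_t(x))\,dt=a(x)$. With absolute values inside, these integrals are at most $C|x|^{\alpha-1}$ and $|a(x)|$ respectively. Fubini's theorem and $\int f=0$ therefore give $\int_0^\infty Q_tf\,dt=Uf$. Hence
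\begin{equation}\label{dyn}
Uf-Q_tUf=\int_0^tQ_sf\,ds,
\end{equation}
which is the martingale property.

(b) The closure of this space is invariant under translations, hence under $Q_t$. Dividing \eqref{dyn} by $t$ and letting $t\downarrow0$ shows that it contains $\cN\cap C_c$. The latter is dense in $C_0$, because the integral of a function in $C_c$ can be cancelled by a long, low bump.
\end{proof}

\begin{lemma}\label{green}
Let $K\supset[-1,0]$ be a closed interval and let $f\ge0$ be bounded and Borel with compact support. Put $b(x)=\int_{-1}^0a(y-x)\,dy$ and $u(x)=\int(b(x)-a(y-x))f(y)\,dy$. Then $u\in C_0$ and
\[
\EE_x\int_0^{\tau^K}f(X_s)\,ds=u(x)-\EE_x\,u(X_{\tau^K}).
\]
\end{lemma}

\begin{proof}
We have $u=U(f-\one_{[-1,0]}\int f)$, and $X$ avoids $[-1,0]$ before the finite time $\tau^K$. Stop the martingale of Lemma~\ref{pot} at $\tau^K\wedge n$ and let $n\to\infty$.
\end{proof}

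\begin{lemma}\label{over}
Suppose $X$ has negative jumps, and let $\eta_y=\inf\{t:X_t<y\}$. For every $L>0$,
\[
q_L(x):=\PP_x(X_{\eta_L}\ge-L)\longrightarrow0\qquad\text{as }x\to+\infty .
\]
\end{lemma}

\begin{proof}
By scaling, $c=\PP_x(X_{\eta_0}=0)$ does not depend on $x>0$, and
$q_L(x)=\PP_1(X_{\eta_0}\ge-2L/(x-L))\to c$.
The L\'evy measure has a positive density on $(-\infty,0)$, so the compensation formula gives $\PP_2(X_{\eta_1}=0)=0$ and $\PP_2(X_{\eta_1}<0)>0$. By the strong Markov property, $c=c\,\PP_2(X_{\eta_1}>0)$. Hence $c=0$.
\end{proof}

\begin{lemma}\label{interior}
On $\R$, the map $x\mapsto\rP_x$ is weakly continuous, and $x\mapsto\rE_xf(Z_t)$ is continuous for $f\in C_b(\R)$.
\end{lemma}

\begin{proof}
Under $\PP_0$, let $A^x_t=\int_0^tw(x+X_s)\,ds$, with inverse $\tau^x$, and $Z^x=x+X\circ\tau^x$. As $x\to y$, the time change $\gamma=A^x\circ\tau^y$ tends locally uniformly to the identity, and $Z^x\circ\gamma=Z^y+x-y$. So $Z^x\to Z^y$ in the Skorokhod topology. Since $\tau^y$ is continuous, quasi-left-continuity of $X$ makes $Z^y$ almost surely continuous at each fixed $t$. Thus also $Z^x_t\to Z^y_t$.
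\end{proof}

\section{Entrance from infinity: the excluded cases}

Let $K_L=(-\infty,L]$ if $\partial=+\infty$, and $K_L=[-L,L]$ if $\partial=\pm\infty$. The next lemma does not use (iv).

\begin{lemma}\label{hit}
Suppose that $\partial$ is an entrance point and $0<p<\rP_\partial(Z_t\in\R)$. Then for all large $L$,
\[
\rP_x(|Z_t|\le L)\ge p\quad\text{for all }x\in\R\setminus K_L .
\]
If $\alpha\ge1$, it follows that $\sup_{x\in\R}\rE_xT^{K_L}\le t/p$.
\end{lemma}

\begin{proof}
Choose $\psi\in C_c$ with $0\le\psi\le1$ and $\rE_\partial\psi(Z_t)>p$. By (ii), this inequality persists in a neighbourhood of $\partial$, which proves the first claim. The Markov property then gives $\rP_x(T^{K_L}>nt)\le(1-p)^n$ for all $x\in\R$.
\end{proof}

\subsection{Any infinite point, $\alpha\in(0,1)$}

Fix $L$ and take $0\le f\in C_c$ with $f=1$ on $[-L,L]$. Since $\|Q_tf\|\le C(1\wedge t^{-1/\alpha})$, the function $h=\int_0^\infty Q_tf\,dt$ lies in $C_0$. It is positive on $[-L,L]$, and the strong Markov property gives
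\[
\PP_x(\tau^{[-L,L]}<\infty)\le h(x)\big/\min_{[-L,L]}h\longrightarrow0\qquad\text{as }|x|\to\infty .
\]
As $Z$ and $X$ have the same range, Lemma~\ref{hit} rules out entrance.

\subsection{The point $+\infty$, with negative jumps, $\alpha\in[1,2)$}

Suppose that $+\infty$ is an entrance point. The set of paths
\[
O_L=\{\omega:\ \omega_s<L\text{ and }\inf\nolimits_{r\le s}\omega_r>-L\text{ for some }s\}
\]
is open in the Skorokhod topology. A c\`adl\`ag path in $(-\infty,\infty]$ is locally bounded below, so (iii) gives $\rP_{+\infty}(O_L)>0$ for some $L$. But $\rP_x(O_L)\le q_L(x)\to0$ as $x\to+\infty$. This contradicts the weak continuity in (ii).

\subsection{The point $\pm\infty$, one-sided jumps, $\alpha\in(1,2)$}

Suppose that $X$ has no negative jumps. By (iv), at arbitrarily small times $Z$ passes from a positive to a negative value under $\rP_\partial$. By the Markov property at rational times, it visits $0$ on the way. This contradicts $Z_t\to\partial$ as $t\downarrow0$. The case of no positive jumps is symmetric.

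\section{Entrance from $\pm\infty$, two-sided jumps, $\alpha\in[1,2)$}\label{two}

Here $\partial=\pm\infty$ and $S$ is compact.

\subsection*{Proof of necessity}

Take $t$, $p$ and $L\ge1$ as in Lemma~\ref{hit}, and let $K=K_L$. For $f$ and $u$ as in Lemma~\ref{green}, with $f\le w$,
\begin{equation}\label{upper}
u(x)-\EE_x\,u(X_{\tau^K})\le\rE_xT^K\le t/p .
\end{equation}
There are $c,R>0$ such that $a(y-z)-b(z)\ge c\,\ell(y)$ for $|z|\le L$ and $|y|\ge R$. So if $f$ vanishes on $(-R,R)$, then $-u\ge c\int\ell f$ on $K$, and \eqref{upper} gives
\begin{equation}\label{nec}
u(x)+c\int\ell f\le t/p .
\end{equation}
Take $f=w\one_{\{R\le|y|\le N\}}$. Letting $x\to+\infty$ and then $N\to\infty$ yields $\int\ell w<\infty$.

Now let $\alpha=1$. For large $|x|$ take $f=w\one_{(x-1,x+1)}$. Then $b(x)\ge0$, so $u(x)\ge\kappa(x)/\pi$, and \eqref{nec} gives
\begin{equation}\label{kbound}
\limsup_{|x|\to\infty}\kappa(x)\le\pi t/p .
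\end{equation}
So far (iv) has not been used. By (iv), $Z$ is real at arbitrarily small rational times under $\rP_\partial$, so by (i) it is almost surely real at every $t>0$. We may therefore take $p=1/2$ and let $t\downarrow0$, which proves \eqref{K}. \qed

\subsection*{Proof of sufficiency}

Assume that $\int\ell w<\infty$, and also \eqref{K} if $\alpha=1$. Let $m$ be the probability measure with density proportional to $w$. Regard $C(S)$ as a closed subspace of the bounded Borel functions on $\R$. On the latter space the resolvent $R_\lambda g(x)=\rE_x\int_0^\infty e^{-\lambda t}g(Z_t)\,dt$ is already defined.

\medskip\noindent\emph{Step 1: the Poisson equation.}
Let $a^+$ and $a^-$ be the positive and negative parts of $a$; note that $a^-=0$ if $\alpha>1$. For all $x$ and $y$,
\[
|a^+(y-x)-a^+(-x)|\le C\ell(y).
\]
For $\alpha>1$ this is H\"older continuity. For $\alpha=1$ it follows from $1\vee|x+y|\le(1\vee|x|)(1+|y|)$. If $\int f=0$, we may subtract $a^+(-x)$ from the kernel of $U$, and so
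\begin{equation}\label{norm}
\|Uf\|\le C\|f\|_*,\qquad\text{where }\ \|f\|_*=\int\ell|f|+\sup_x\int a^-(y-x)|f(y)|\,dy .
\end{equation}
The hypotheses give $\|w\one_{\{|y|>r\}}\|_*\to0$ as $r\to\infty$, and hence $\|w\|_*<\infty$. For bounded Borel $g$ define
\[
Vg=U\big(w\,(g-m(g))\big).
\]
By \eqref{norm}, $\|Vg\|\le C\|wg\|_*\le C'\|g\|$. We claim that $Vg\in C_0$ and
\begin{equation}\label{poisson}
\rE_xVg(Z_t)+\rE_x\int_0^t\big(g(Z_s)-m(g)\big)\,ds=Vg(x),\qquad x\in\R .
\end{equation}

We may assume $m(g)=0$. If $g$ has compact support, then $wg\in\cN$. Stop the martingale of Lemma~\ref{pot} at $\tau_t$. Up to that time it is bounded by $\|Vg\|+t\|g\|$, and $\int_0^{\tau_t}(wg)(X_s)\,ds=\int_0^tg(Z_s)\,ds$. This proves the claim for such $g$.

In general let $g_r=(g-c_r)\one_{[-r,r]}$, where $c_r\to0$ is chosen so that $m(g_r)=0$. Then $g_r\to g$ boundedly and $\|w(g-g_r)\|_*\to0$. So $Vg_r\to Vg$ uniformly, and the claim follows.

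\medskip\noindent\emph{Step 2: the resolvent.}
The Laplace transform of \eqref{poisson} is
\begin{equation}\label{res}
R_\lambda(g+\lambda Vg)=Vg+m(g)/\lambda .
\end{equation}
The operator $V$ is bounded on $C(S)$, so $1+\lambda V$ is invertible on $C(S)$ for small $\lambda>0$. For such $\lambda$, \eqref{res} shows that $R_\lambda$ maps $C(S)$ into itself. The expansion $R_\mu=\sum_{n\ge0}(\lambda-\mu)^nR_\lambda^{n+1}$, valid for $0<\mu<2\lambda$, extends this to all $\lambda>0$.

By \eqref{res}, $R_\lambda C(S)$ contains the constants. It also contains $Uf$ for each $f\in\cN\cap C_c$, as one sees by taking $g=f/w$. It is therefore dense in $C(S)$, by Lemma~\ref{pot}(b).

\medskip\noindent\emph{Step 3: the process.}
We use two standard theorems for a compact metric space $S$.
\begin{itemize}
\item A resolvent of positive operators on $C(S)$, with $\lambda R_\lambda1=1$ and dense range, is the resolvent of a conservative Feller semigroup (Hille--Yosida; \cite[III.5--6]{RW}).
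\item Such a semigroup belongs to a c\`adl\`ag strong Markov process, whose law is weakly continuous in the starting point \cite[Theorems 4.2.5 and 4.2.7]{EK}.
\end{itemize}
They provide a family on $S$ satisfying (ii). By uniqueness of Laplace transforms, its transition probabilities from $x\in\R$ are those of $Z$. This gives (i).

Choose $h_r\in C(S)$ with $h_r(\partial)=1$ and $0\le h_r\le\one_{\{|y|>r\}}$ on $\R$. By \eqref{res} and Step 1,
\[
\|R_1h_r\|\le2\|Vh_r\|+m(h_r)\longrightarrow0 .
\]
So under $\rP_\partial$ the process spends zero time at $\partial$, and there are times $s_n\downarrow0$ with $Z_{s_n}\in\R$ almost surely. By (i) and the Markov property, the path is c\`adl\`ag in $\R$ on all of $(0,\infty)$. This gives (iii) and the last assertion of Theorem~\ref{main}.

\medskip\noindent\emph{Step 4: oscillation.}
For $L>0$ let $E_L=\{Z_1<L,\ \inf_{0<s\le1}Z_s>-L\}$. The Markov property at time $\varepsilon<1$ gives
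\[
\rP_\partial(E_L)\le\rP_\partial(|Z_\varepsilon|\le L)+\rE_\partial\big[q_L(Z_\varepsilon);Z_\varepsilon>L\big].
\]
As $\varepsilon\downarrow0$ we have $|Z_\varepsilon|\to\infty$, so the right side tends to $0$ by Lemma~\ref{over}. Every $E_L$ is thus null, which means that $\liminf_{t\downarrow0}Z_t=-\infty$. By symmetry, $\limsup_{t\downarrow0}Z_t=+\infty$. \qed

\begin{remark}
Only Step 4 uses jumps of both signs. For one-sided $X$ with $\alpha>1$ and $I^{\sigma,\alpha}(\R)<\infty$, Steps 1--3 still give a Feller extension to the one-point compactification. Condition (iv) is therefore needed for the last column of the table to be correct.
\end{remark}

\section{Entrance from $+\infty$, spectrally positive, $\alpha\in(1,2)$}

\subsection*{Proof of necessity}

Take $K=(-\infty,L]$ from Lemma~\ref{hit}. For $x>L$ we have $X_{\tau^K}=L$. Since $c_+>0$, there are $c,R>0$ with $a(y-L)-b(L)\ge c\,\ell(y)$ for $y\ge R$. So \eqref{nec} holds for $f=w\one_{[R,N]}$ and $x>L$. Letting $x\to+\infty$ and then $N\to\infty$ gives $I^{\sigma,\alpha}(\R_+)<\infty$. \qed

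\subsection*{Proof of sufficiency}

Now $c_-=0$, so $b=0$ on $[0,\infty)$. Lemma~\ref{green} with $K=(-\infty,0]$ and $f\uparrow w$ gives
\begin{equation}\label{mean}
\rE_xT^K=\int\big(a(y)-a(y-x)\big)w(y)\,dy\le c_+I^{\sigma,\alpha}(\R_+),\qquad x\ge0 .
\end{equation}

Take independent paths $e_0,e_1,\dots$ as follows. The path $e_0$ has law $\rP_0$. For $n\ge1$, the path $e_n$ is $Z$ under $\rP_n$ run until it hits $n-1$, and $D_n$ is its duration. There are no negative jumps, so by the strong Markov property $e_n,\dots,e_0$ placed end to end have law $\rP_n$. By \eqref{mean}, $\sum_nD_n$ has finite mean, and hence $t_n=\sum_{k>n}D_k\downarrow0$.

Define $Y$ by setting $Y_0=+\infty$ and running $e_n$ from time $t_n$. Then $Y$ is real on $(0,\infty)$ and exceeds $n$ before $t_n$, so it is c\`adl\`ag in $S$. Let $\rP_{+\infty}$ be its law.

Let $s_x$ be the first time at which $Y$ hits $x$. The strong Markov property under $\rP_n$, with $n>x$, shows that $Y^x=Y_{s_x+\,\cdot}$ has law $\rP_x$. As $x\to+\infty$ we have $s_x\downarrow0$, so $Y^x_t\to Y_t$ for every $t$ by right-continuity. Also $Y^x\to Y$ in the Skorokhod topology. To see this, fix $\delta>0$ and compose $Y^x$ with the time change that is linear on $[0,\delta]$ and equals $t-s_x$ afterwards. The result agrees with $Y$ after time $\delta$, and before $\delta$ both paths stay in $Y([0,\delta])$, which shrinks to $+\infty$ as $\delta\downarrow0$.

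Together with Lemma~\ref{interior}, this proves the continuity statements in (ii). Since the transition operators preserve $C_b(S)$ and $Y^x_t\to Y_t$ for all $t$, the Markov property of $Y^x$ passes to $Y$. Properties (i) and (iii) are clear. This completes the proof of Theorem~\ref{main}. \qed

\section{The additional condition for $\alpha=1$}

\begin{proof}[Proof of Proposition~\ref{cauchy}]
(a) Here $w$ is bounded and integrable. For $0<\delta<1$,
\[
\kappa(x)\le\|w\|\int_{-\delta}^{\delta}\log\frac1{|z|}\,dz+\log\frac1\delta\int_{x-1}^{x+1}w(y)\,dy .
\]
Let $|x|\to\infty$ and then $\delta\downarrow0$.

(b) With $\varepsilon_n=e^{-n^3}$, take $\sigma=1/w$, where
\begin{equation}\label{spikes}
w(y)=\frac1{1+y^2}+\sum_{n\ge1}\frac1{n^2\varepsilon_n}\Big(1-\frac{|y-n|}{\varepsilon_n}\Big)^+ .
\end{equation}
This function is continuous and positive. The $n$th spike has mass $n^{-2}$, so $\int\ell w<\infty$. On the other hand, $\kappa(n)\ge n^{-2}\log(1/\varepsilon_n)=n$. This contradicts \eqref{kbound}, which was derived from (i)--(iii).

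(c) Let $Y$ be the process built in Section~\ref{two} for $\sigma_0(y)=1+y^2$. Put $B_t=\int_0^t(\sigma_0w)(Y_s)\,ds$ and $K=[-1,1]$. For $0\le f\in C_c$, Lemma~\ref{green} gives
\[
\EE_x\int_0^{\tau^K}f(X_s)\,ds\le u(x)+C\int\ell f,
\]
with $u\in C_0$ and $C$ independent of $f$. Start $Y$ at $\partial$, and let $H>0$ be its entrance time into $K$. Apply the Markov property at time $\varepsilon$ and let $\varepsilon\downarrow0$. Since $u(Y_\varepsilon)\to0$ boundedly,
\[
\rE\int_0^{H}(\sigma_0f)(Y_s)\,ds\le C\int\ell f .
\]
Letting $f\uparrow w$ gives $B_H<\infty$. So from every starting point $B$ is a finite, continuous, strictly increasing additive functional, and it is unbounded by recurrence.

The time change $Y\circ B^{-1}$ is then strong Markov \cite{V}. From $x\in\R$ it has law $\rP_x$, and it inherits (iii) and (iv) from $Y$. Continuity at real starting points is Lemma~\ref{interior}.
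\end{proof}

The step of \cite{DK} that fails for \eqref{spikes} is the continuity, in the starting point, of the clock $\int_0^t\sigma(1/X_s)^{-1}X_s^{-2}\,ds$. It is deduced there from Skorokhod continuity, but the integrand can be unbounded near the origin.

\section{Explosion}

\begin{proof}[Proof of Theorem~\ref{expl}]
For $\alpha\ge1$, recurrence gives $T=A_\infty=\infty$. Let $\alpha<1$. Then $|X_t|\to\infty$, and $X$ is monotone or oscillates according as its jumps have one sign or both. This identifies the point of explosion.

The potential density $\int_0^\infty p_t(y)\,dt$ is locally integrable by transience, and homogeneous of degree $\alpha-1$ by scaling. It is positive exactly on the half-lines contained in $J$, so it is comparable to $|y|^{\alpha-1}\one_J(y)$. Hence $\rE_xT$ is comparable to $v(x)$.

(a) Here $\rE_xT<\infty$. Realise the explosion time from $x$ under $\PP_0$ as $T_x=\int_0^\infty w(x+X_s)\,ds$. Then
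\[
\EE_0|T_x-T_{x'}|\le C\int_J|w(x+y)-w(x'+y)|\,|y|^{\alpha-1}dy .
\]
This tends to $0$ as $x'\to x$, because $w$ is locally uniformly continuous and the tails of the integral are uniformly small for bounded $x'$.

(b) If $v\to0$, then (a) applies and $\rE_xT\to0$. Conversely, Feller explosion makes the laws of $T$ for $x\in J$ tight, so $\sup_{x\in J}\rP_x(T>t)\le1/2$ for some $t$. As $Z$ stays in $J$, the Markov property gives $\rP_x(T>nt)\le2^{-n}$ on $J$. Thus $T$ is uniformly integrable, and $T\to0$ in probability implies $v(x)\to0$.

(c) The first claim holds because $v$ is finite everywhere or nowhere. Now suppose $I^{\sigma,\alpha}(J)<\infty$, and split $v(x)$, for $x\in J$, at $|y|=|x|/2$.

If $|y|>|x|/2$, then $z=x+y$ satisfies $|y|^{\alpha-1}\le C|z|^{\alpha-1}$. This part tends to $0$ by dominated convergence in $z$. If $\sigma$ is eventually monotone, then $w$ eventually decreases in $|y|$, and the other part is at most
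\[
C|x|^\alpha w(x/2)\le C'\int_{J\cap\{|z|\ge|x|/4\}}w(z)|z|^{\alpha-1}dz\longrightarrow0 .
\]

Finally, take $\sigma=w^{-1/\alpha}$ with $w$ from \eqref{spikes}, reflected if $J=\R_-$. Then $I^{\sigma,\alpha}(\R)<\infty$, while at the centre of the $n$th spike $v\ge\frac12n^{-2}\varepsilon_n^{\alpha-1}\to\infty$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BDK} S.~Baguley, L.~D\"oring and A.~E. Kyprianou. General path integrals and stable SDEs. arXiv:2012.07406.

\bibitem{BDS} S.~Baguley, L.~D\"oring and Q.~Shi. The structure of entrance and exit at infinity for time-changed L\'evy processes. arXiv:2410.07664.

\bibitem{BMR} V.~Bansaye, S.~M\'el\'eard and M.~Richard. Speed of coming down from infinity for birth-and-death processes. \emph{Adv. Appl. Probab.} 48 (2016), 1183--1210.

\bibitem{B} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{DK} L.~D\"oring and A.~E. Kyprianou. Entrance and exit at infinity for stable jump diffusions. \emph{Ann. Probab.} 48 (2020), 1220--1265. Statements are quoted from arXiv:1802.01672.

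\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{F1} W.~Feller. The parabolic differential equations and the associated semi-groups of transformations. \emph{Ann. of Math.} 55 (1952), 468--519.

\bibitem{F2} W.~Feller. The general diffusion operator and positivity preserving semi-groups in one dimension. \emph{Ann. of Math.} 60 (1954), 417--436.

\bibitem{FLZ1} C.~Foucart, P.-S. Li and X.~Zhou. On the entrance at infinity of Feller processes with no negative jumps. arXiv:2001.02195.

\bibitem{FLZ2} C.~Foucart, P.-S. Li and X.~Zhou. Time-changed spectrally positive L\'evy processes started from infinity. arXiv:1901.10689.

\bibitem{H} G.~A. Hunt. Markoff processes and potentials II. \emph{Illinois J. Math.} 1 (1957), 316--369.

\bibitem{Kh} R.~Z. Khas'minskii. On positive solutions of the equation $\mathfrak Au+Vu=0$. \emph{Theory Probab. Appl.} 4 (1959), 309--318.

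\bibitem{Li} P.-S. Li. A continuous-state polynomial branching process. arXiv:1609.09593.

\bibitem{P} S.~C. Port. Hitting times and potentials for recurrent stable processes. \emph{J. Analyse Math.} 20 (1967), 371--395.

\bibitem{RW} L.~C.~G. Rogers and D.~Williams. \emph{Diffusions, Markov Processes and Martingales}, Vol.~1, 2nd ed. Cambridge University Press, 2000.

\bibitem{S} K.~Sato. Potential operators for Markov processes. \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol.~3 (1972), 193--211.

\bibitem{V} V.~A. Volkonskii. Random substitution of time in strong Markov processes. \emph{Teor. Veroyatnost. i Primenen.} 3 (1958), 332--350.

\bibitem{W} T.~Wang. Exponential and strong ergodicity for one-dimensional symmetric stable jump diffusions. arXiv:2104.07947.

\bibitem{Z1} P.~A. Zanzotto. On solutions of one-dimensional stochastic differential equations driven by stable L\'evy motion. \emph{Stochastic Process. Appl.} 68 (1997), 209--228.

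\bibitem{Z2} P.~A. Zanzotto. On stochastic differential equations driven by a Cauchy process and other stable L\'evy motions. \emph{Ann. Probab.} 30 (2002), 802--825.

\end{thebibliography}

\end{document}
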